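# Complete mode-locking in one-way coupled map lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fronts in a one-way coupled map lattice whose local map is continuous and piecewise linear, with two superstable fixed points. For every slope of the local map, and with no restriction on the number of sites in the interface, we prove that the velocity is a *complete* Devil's staircase function of the coupling. It is rational for almost every coupling, and it takes each irrational value exactly once. We also determine all the points at which an Arnold tongue shrinks to zero width, in terms of Perron eigenvectors of Toeplitz matrices.

## 1. Introduction

In a coupled map lattice (CML) with a bistable local map, one phase may invade the other. The velocity of the invasion tends to stick at rational values as parameters vary [1–5], an effect also found in models of population spread [6]. This paper determines how much of parameter space is locked in this way, for the model of Carretero-González, Arrowsmith and Vivaldi [1].

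The model is the one-way CML
$$x_{t+1}(i)=(1-\varepsilon)f_a(x_t(i))+\varepsilon f_a(x_t(i-1)),\qquad i\in\mathbb Z,\quad 0\le\varepsilon\le1, \tag{1}$$
with local map
$$f_a(x)=S(x/a),\qquad S(x)=\max(-1,\min(1,x)),\qquad 0<a<1 .$$

The Devil's staircase of [1] was obtained for interfaces with at most one site. This confines the parameters to the region on or below the *zero-gap curve* $a=1-2\varepsilon(1-\varepsilon)$, which contains a whole line $a=\text{const}$ only if $a\le1/2$. The uniqueness of the coupling with a given irrational velocity was left as a conjecture. Above the curve, Carretero-González [2] derived the tongue of velocity $1/2$ for two-site interfaces and computed others numerically. He found chains of regions joined at *shrinking points*, a pattern typical of piecewise linear maps [7]. Coutinho and Fernandez obtained Devil's staircases for discontinuous piecewise affine local maps [4,5]. For continuous bistable maps they proved existence of fronts and continuity of the velocity [8].

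A staircase is *complete* if its plateaus have full Lebesgue measure. Completeness is known for families of circle maps with a flat piece [9,10]. For two-piece affine circle homeomorphisms, Ghazouani [11] proved that almost every map is locked, and Karimov and Ibragimova [12] proved completeness on each slice with reciprocal slopes. These results do not cover (1), where the interface may hold arbitrarily many sites and the reduction to a circle map rests on numerical evidence [3].

We prove completeness for (1) on every line $a=\text{const}$. Section 2 introduces fronts and their velocity. In section 3 we find all shrinking points (Theorem 2). Section 4 treats irrational velocities, and shows that wherever the staircase has a finite slope, the length of the front must be in resonance with its velocity. An analytic continuation in $\varepsilon$ then shows that such resonances are rare. In section 5 we deduce the main result (Theorem 3). The last section lists some open questions, and two technical proofs are deferred to appendices.

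## 2. Step states and travelling fronts

We first establish that the velocity is defined throughout parameter space. Results of this kind are known in greater generality [8]. We include proofs because we need some additional bounds.

### 2.1 Reduced states and fronts

A *step state* is a state, not necessarily monotone, with $x(i)\to\pm1$ as $i\to\pm\infty$. Its *centre of mass* $\mu_t$ and *width* $\sigma_t$ are the mean and standard deviation of $i$ under weights proportional to $|x_t(i+1)-x_t(i)|$. The *reduced state* $y_t=f_a(x_t)$ equals $\pm1$ for large $\pm i$, and evolves under
$$(Fy)(i)=S\big(\alpha y(i)+\beta y(i-1)\big),\qquad \alpha=\frac{1-\varepsilon}{a},\quad \beta=\frac{\varepsilon}{a}.$$
We call the argument of $S$ the *input* of site $i$. The map $F$ preserves order and commutes with translations. If $y$ is non-decreasing, then so is $Fy$, and $Fy$ is non-increasing in $\varepsilon$.

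Let $\varepsilon_c=(1-a)/2$, and let $P$ be a pure step from $-1$ to $1$. Then $F$ fixes $P$ if $\varepsilon\le\varepsilon_c$, and moves it one site to the right if $\varepsilon\ge1-\varepsilon_c$.

A *front* of velocity $v\in(0,1)$ is a non-decreasing function $h:\mathbb R\to[-1,1]$, equal to $\pm1$ near $\pm\infty$, such that
$$h(z)=S(H(z)),\qquad H(z)=\alpha h(z+v)+\beta h(z+v-1). \tag{2}$$
The states $Y(\theta)=\{h(i+\theta)\}$ then satisfy $FY(\theta)=Y(\theta-v)$. We translate $h$ so that $h=-1$ for $z<0$, $|h|<1$ on $(0,L)$, and $h=1$ for $z>L$. The number $L$ is the *length* of the front, and $h=H$ on $(0,L)$. Equation (2) has the symmetry
$$(\varepsilon,\ v,\ h(z))\longmapsto(1-\varepsilon,\ 1-v,\ -h(L-z)). \tag{3}$$

**Lemma 1.** *Let $\varepsilon_c<\varepsilon<1-\varepsilon_c$. Then a front exists. For each $a^*<1$, the lengths of all fronts with $a\le a^*$ are uniformly bounded. For each front there is $\Delta_0>0$ such that*
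$$\Delta(z):=h(z+v)-h(z+v-1)\ge\Delta_0,\qquad 0<z<L. \tag{4}$$

The proof is in appendix A.

### 2.2 The velocity

**Theorem 1.** *For all $(\varepsilon,a)$ there is a number $v(\varepsilon)$ such that every step state has $\mu_t=v(\varepsilon)t+O(1)$ and $\sigma_t=O(1)$ for $t\ge1$. For fixed $a$, the function $v$ is continuous and non-decreasing, satisfies $v(1-\varepsilon)=1-v(\varepsilon)$, and vanishes precisely on $[0,\varepsilon_c]$.*

*Proof.* Any reduced state lies between two translates of $Y(0)$, or of $P$ when $\varepsilon\notin(\varepsilon_c,1-\varepsilon_c)$. Hence $y_t(i)=\pm1$ for $\pm(i-vt)\ge C$, with $C$ independent of $t$. This gives the first statement, and the following comparison rule for any reduced state $y$ and integers $p$ and $q\geq 1$:
$$F^qy\le y(\cdot-p)\ \Rightarrow\ v\ge p/q,\qquad F^qy\ge y(\cdot-p)\ \Rightarrow\ v\le p/q. \tag{5}$$
Monotonicity holds because $F^tP$ is non-increasing in $\varepsilon$. The symmetry follows from (3), and the zero set from Lemma 1.

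For continuity, fix $t$ and let $\tilde F$ be the map at a nearby coupling $\tilde\varepsilon$. Then $\tilde F^tP$ is uniformly within $1-a$ of $F^tP$, so $\tilde F^{t+1}P=\pm1$ for $\pm(i-vt)\ge C+1$. By (5), $|v(\tilde\varepsilon)-v(\varepsilon)|=O(1/t)$. $\square$

## 3. Rational velocities

Fix $p/q\in(0,1)$ in lowest terms, and put $r=q-p$. By Theorem 1, the *plateau* $I_{p/q}=\{\varepsilon:v(\varepsilon)=p/q\}$ is a non-empty closed interval. We determine when it reduces to a point.

### 3.1 Shrinking points

Let $A_n(\alpha,\beta)$ be the $n\times n$ Toeplitz matrix
$$(A_nu)_j=\alpha u_{j+p}+\beta u_{j-r},\qquad 1\le j\le n,$$
where terms with index outside $[1,n]$ are omitted. Since $j-r\equiv j+p \pmod q$, a cycle in the graph of $A_n$ meets every residue class modulo $q$. Conversely, any $q$ consecutive indices carry a cycle. So $A_n$ is nilpotent for $n<q$ and irreducible for $n\ge q$.

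For $n\ge q$, let $e>0$ be the Perron vector of $A_n$, and consider the conditions
$$A_ne=e,\qquad \alpha\sum_{j\le p}e_j=\beta\sum_{j>n-r}e_j. \tag{6}$$
To solve them, let $\lambda_n$ and $\nu$ be the Perron root and vector of $A_n(1,1)$. Any positive pair can be written uniquely as $\alpha=\xi^{-p}/\lambda$, $\beta=\xi^r/\lambda$, with $\xi,\lambda>0$. Then $A_n(\alpha,\beta)$ has Perron vector $e_j=\xi^j\nu_j$ and Perron root $\lambda_n/\lambda$. Thus (6) says that $\lambda=\lambda_n$ and
$$\sum_{j\le p}\nu_j\xi^{j-p}=\sum_{j>n-r}\nu_j\xi^{j+r}.$$
The left side is positive and non-increasing in $\xi$, while the right side increases from $0$ to $\infty$. So there is exactly one root $\xi_n>0$, and (6) holds at exactly one parameter point:
$$\varepsilon_n=\frac{\xi_n^q}{1+\xi_n^q},\qquad a_n=\frac{\lambda_n}{\xi_n^{-p}+\xi_n^{r}}. \tag{7}$$
We have $a_n<1$, because the row sums of $A_n$ are at most $1/a_n$ and some are smaller.

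**Theorem 2.** *The plateau $I_{p/q}$ is a single point if and only if $a=a_n$ for some $n\ge q$, and then $I_{p/q}=\{\varepsilon_n\}$. The $a_n$ are distinct algebraic numbers, and $a_n\to1$.*

For $n=q$ we have $\lambda_q=1$ and $\nu$ constant. Then (6) gives $\alpha^2+\beta^2=\alpha+\beta$, which is the zero-gap curve. For $p/q=1/2$, the matrix $A_n(1,1)$ is the adjacency matrix of a path, and
$$\varepsilon_n=\tfrac12,\qquad a_n=\cos\frac{\pi}{n+1},\qquad n\ge2 .$$

### 3.2 Mode-locking

We now prove Theorem 2.

*Condition (6) implies a single point.* Put $v=p/q$ and $L=n/q$. Let $h$ be continuous, equal to $-1$ for $z\le0$ and to $1$ for $z\ge L$, with slope proportional to $e_j$ on $((j-1)/q,j/q)$. The first condition in (6) makes $H-h$ constant on $[0,L]$. The second gives $H(0)+H(L)=0$, so the constant is zero. As $H$ is non-decreasing, $h$ is a front.

Raising the coupling by $\delta>0$ replaces $H$ by $H-\delta\Delta/a$. By (4) and uniform continuity, there is $\eta>0$ such that $S(H(z)-\delta\Delta(z)/a)\le h(z-\eta)$ for all $z$. Therefore $v(\varepsilon_n+\delta)\ge p/q+\eta$. The symmetry (3) deals with smaller couplings.

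*A single point implies (6).* Suppose that $I_{p/q}=\{\varepsilon\}$, take a front at $\varepsilon$, and let $u_j=h(j/q)$. This sequence is fixed by the map
$$(\Phi u)_j=S(\alpha u_{j+p}+\beta u_{j-r}).$$
For any sequence $w$, the states $y_t(i)=w_{qi-pt}$ satisfy $(Fy_t)(i)=(\Phi w)_{qi-p(t+1)}$. So for reduced $w$, rule (5) shows that $\Phi w\le w$ implies $v\ge p/q$, and $\Phi w\ge w$ implies $v\le p/q$.

Relabel so that $|u_j|<1$ precisely for $1\le j\le n$. Write $X_j=\alpha u_{j+p}+\beta u_{j-r}$ for the inputs, and $D_j=u_{j+1}-u_j$. Then $D$ is supported in $[0,n]$, with $D_0,D_n>0$, and
$$D_j\le X_{j+1}-X_j=\alpha D_{j+p}+\beta D_{j-r},$$
with equality for $0<j<n$. The support of $D$ thus meets every residue class, so $n+1\ge q$. By irreducibility of $A_{n+1}$, a zero of $D$ in $(0,n)$ would propagate to $0$ or $n$. Hence $D>0$ on $[0,n]$, which gives
$$X_{-1}<X_0\le-1,\qquad X_{n+2}>X_{n+1}\ge1 .$$

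The set $\Lambda=\{j:-1\le X_j<1\}$ is therefore $[1,n]$ or $[0,n]$. Let $A=A_{|\Lambda|}$ act on vectors indexed by $\Lambda$. We consider $w=u+\tau e$, with $\tau>0$ small and $e>0$ supported on $\Lambda$.

* If $A$ has spectral radius less than $1$, take $e=(1-A)^{-1}\mathbf 1$. The inputs of $w$ are less than $w_j$ on $\Lambda$, and less than $-1$ to its left. To its right $w=1$. So $\Phi w\le w$ for all nearby couplings, and the plateau extends to the left of $\varepsilon$.
* If the spectral radius exceeds $1$, then $|\Lambda|\ge q$, and we take the Perron vector. The inputs of $w$ exceed $w_j$ on $\Lambda$. They exceed $1$ to its right, including at $j=n+1$ because $n+1-r\in\Lambda$. To its left $w=-1$. So $\Phi w\ge w$ for all nearby couplings, and the plateau extends to the right.

Both cases are excluded, so the spectral radius is $1$. On $\Lambda$ we have $u=Au+b$, where $b$ is $\alpha$ times the indicator of the last $p$ indices, minus $\beta$ times that of the first $r$. The left Perron vector of a Toeplitz matrix is the right one reversed. Pairing it with $u=Au+b$ gives (6), with $|\Lambda|$ in place of $n$.

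Finally, the $a_n$ are algebraic by construction. If $a_n=a_{n'}$, then $\varepsilon_n=\varepsilon_{n'}$ by the first part. Hence $\lambda_n=\lambda_{n'}$, and $n=n'$ because $\lambda_n$ is strictly increasing. The front at $(\varepsilon_n,a_n)$ has length $n/q$, so $a_n\to1$ by Lemma 1. $\square$

## 4. Irrational velocities

Throughout this section $a$ is fixed and $h$ is a front with irrational velocity $v$. We study what happens if the staircase has a finite derivative at the corresponding coupling.

### 4.1 The slope of the staircase

For circle diffeomorphisms, the derivative of the rotation number is related to the regularity of the conjugacy to a rotation [13,14]. Here the profile $h$ plays the part of the conjugacy.

**Lemma 2.** *The upper derivative*
$$\limsup_{\tilde\varepsilon\to\varepsilon}\frac{v(\tilde\varepsilon)-v(\varepsilon)}{\tilde\varepsilon-\varepsilon}$$
*is positive. It is infinite if $h'=0$ almost everywhere.*

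*Proof.* By Hurwitz's theorem [15], there are infinitely many fractions $p/q$ for which $\eta=p-qv$ satisfies $q|\eta|<1/\sqrt5$. By (3) we may assume that $\eta>0$ for infinitely many of them.

Call $\theta\in[0,1)$ *admissible* if none of the intervals $[\theta-tv-\eta,\theta-tv]$, $1\le t\le q$, meets $\{0,L\}+\mathbb Z$. The admissible set has measure at least $1-2q\eta>1/10$. Let
$$d(\theta)=\sum_i\big[h(\theta+i)-h(\theta+i-\eta)\big],$$
and choose $K>0$ so that $\{\theta\in[0,1):d(\theta)>K\eta\}$ has measure at most $1/20$ for small $\eta$. Since $\int_0^1d=2\eta$, the value $K=40$ always works. If $h'=0$ almost everywhere, any $K>0$ works.

Call a time $t\in[1,q]$ *good* if $d(\theta-tv)\le K\eta$. By Markov's inequality, the set of $\theta$ with fewer than $q/2$ good times has measure at most $1/10$. So we can fix an admissible $\theta$ with at least $q/2$ good times.

Let $\delta=2aK\eta/(q\Delta_0)$, and let $\tilde F$ be the map at coupling $\varepsilon+\delta$. Define
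$$y_t(\tau)=(1-\tau)\,Y(\theta-tv)+\tau\,Y(\theta-tv-\eta),\qquad 0\le\tau\le1 .$$
Put $\tau_0=0$, with $\tau_t=\min(1,\tau_{t-1}+2/q)$ at good times and $\tau_t=\tau_{t-1}$ otherwise. We claim that
$$\tilde Fy_{t-1}(\tau_{t-1})\le y_t(\tau_t),\qquad 1\le t\le q. \tag{8}$$
Consider site $i$, and put $z=i+\theta-tv$. The interval $[z-\eta,z]$ lies in one of $(-\infty,0)$, $(L,\infty)$ and $(0,L)$. In the first case the left side of (8) is $-1$, and in the second the right side is $1$. In the third case, the input at coupling $\varepsilon$ is the $i$-th entry of $y_t(\tau_{t-1})$. Raising the coupling lowers it by at least $\delta\Delta_0/a=2K\eta/q$, whereas replacing $\tau_{t-1}$ by $\tau_t$ lowers that entry by at most $2K\eta/q$. This proves (8).

Since $\tau_q=1$, we obtain $\tilde F^qY(\theta)\le Y(\theta-p)$. By (5),
$$\frac{v(\varepsilon+\delta)-v(\varepsilon)}{\delta}\ge\frac{\eta}{q\delta}=\frac{\Delta_0}{2aK}.$$
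As $\delta\to0$ along the sequence of fractions, both assertions follow. $\square$

In particular $v$ cannot be constant and irrational on an interval. So *each irrational velocity occurs at exactly one coupling*, as conjectured in [1].

### 4.2 The linearised dynamics

Assume now that $h'$ is not almost everywhere zero. Differentiating (2) gives
$$h'(z)=\alpha h'(z+v)+\beta h'(z+v-1)\quad\text{for almost all } z\in(0,L). \tag{9}$$
Let $G(\theta)=\sum_ih'(\theta+i)$. Almost everywhere, $G(\theta)>0$ implies $G(\theta+v)>0$. By ergodicity of the rotation, $G>0$ almost everywhere, and so $L\ge1$.

Let $V(\theta)$ be the space of vectors indexed by $(\theta+\mathbb Z)\cap[0,L)$, with the $\ell^1$ norm $|\cdot|$. Define $B(\theta):V(\theta)\to V(\theta-v)$ by
$$(B(\theta)w)(z)=\alpha w(z+v)+\beta w(z+v-1),$$
omitting terms outside $[0,L)$. As a matrix, $B(\theta)$ has no zero row or column. It is a right-continuous step function on the circle, with jumps only at $0$, $L$, $v$ and $L+v$. Put
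$$B_n(\theta)=B(\theta+v)\cdots B(\theta+nv).$$

There is an integer $T$ such that $B_T(\theta)$ is strictly positive for all $\theta$. Indeed, for each window $[c,c+1)\subset[0,L)$, the points of $\theta-tv+\mathbb Z$ in that window form a path with steps $-v$ and $1-v$. Paths whose windows are at most $1/2$ apart meet within a bounded time, by minimality of the rotation. Any two windows are linked by boundedly many such changes.

We use Birkhoff's theorem [16]: a strictly positive matrix maps the non-negative cone to a set of finite diameter in Hilbert's projective metric, and contracts that metric by a factor less than $1$. Only finitely many matrices $B_T$ occur, and the individual $B(\theta)$ do not expand the metric. So there are unit vectors $e(\theta)$, with entries bounded away from zero, and a constant $\rho<1$, such that
$$B_n(\theta)w=|B_n(\theta)w|\,\big(e(\theta)+O(\rho^n)\big) \tag{10}$$
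uniformly in $\theta$ and $w\ge0$. Define $\varphi$ by $B(\theta)e(\theta)=\exp(\varphi(\theta))\,e(\theta-v)$.

**Lemma 3.** *If $h'$ is not almost everywhere zero, then $L=m+kv$ for some integers $m$ and $k$. Moreover, the matrices $B_n(\theta)$ are uniformly bounded, and $h$ is continuous.*

The first assertion is the analogue of Herman's criterion for two-piece affine circle maps to have an absolutely continuous invariant measure [13].

*Proof.* By (10), $\varphi$ is uniformly within $O(\rho^n)$ of
$$\varphi_n(\theta)=\log\frac{|B(\theta)B_n(\theta)\mathbf 1|}{|B_n(\theta)\mathbf 1|}.$$
This step function jumps only at the points $-jv$ and $L-jv$, with $-1\le j\le n$. Expand $\varphi_0$ and each difference $\varphi_{n+1}-\varphi_n$ in sawtooth functions, and sum. With $\{\cdot\}$ denoting the fractional part, we get
$$\varphi(\theta)=\bar\varphi-\sum_{j\ge-1}\Big[J_j\{\theta+jv\}+J_j'\{\theta-L+jv\}\Big],$$
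where $\bar\varphi$ is the mean of $\varphi$, $|J_j|+|J'_j|=O(\rho^j)$, and $\sum_j(J_j+J_j')=0$. Each difference $\{\theta+jv\}-\{\theta\}$ has the form $u_j(\theta-v)-u_j(\theta)$, with $|u_j|\le|j|$. Therefore
$$\varphi(\theta)=\bar\varphi+J\big(\{\theta-L\}-\{\theta\}\big)+u(\theta-v)-u(\theta), \tag{11}$$
where $J=\sum_jJ_j$ and $u$ is bounded and measurable.

By (9) and (10), the vector $\{h'(\theta+i)\}$ equals $G(\theta)e(\theta)$ almost everywhere. Hence
$$\varphi(\theta)=\log G(\theta-v)-\log G(\theta)\quad\text{almost everywhere}. \tag{12}$$
By recurrence, the ergodic sums of $\varphi$ are almost surely bounded along a subsequence, so $\bar\varphi=0$.

Suppose that $L\notin\mathbb Z+v\mathbb Z$. Then $J_j$ is the jump of $\varphi$ at $-jv$, and we claim that $J>0$. The function $e$ is continuous at $\theta=v$. Evolve $e(v)$ in two ways, first by $B(v),B(0),B(-v),\dots$, and then by the left limits of these matrices. The logarithm of the ratio of the resulting norms tends to $J$. The only difference between the two evolutions is that the first has an extra positive entry at $z=0$, which feeds the site $1-v$. After $T$ further steps, the first vector exceeds the second entrywise by a factor greater than $1$. This inequality persists, so $J>0$.

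We can now apply a standard argument for coboundaries of rotations (cf. [17]). By (11) and (12), the function
$$\psi=\exp\big(2\pi\mathrm i\,(\log G-u)/J\big)$$
satisfies $\psi(\theta-v)=\exp(-2\pi\mathrm iL)\,\psi(\theta)$. It has a non-zero Fourier coefficient, which forces $L\in\mathbb Z+v\mathbb Z$. This contradiction proves the first assertion.

For $L=m+kv$, the middle term in (11) is itself a bounded coboundary. So the sums of $\varphi$ along orbits are uniformly bounded. Since the entries of $e$ are bounded below, the $B_n(\theta)$ are uniformly bounded too.

Finally, let $\zeta(z)$ be the jump of $h$ at $z$. By (2),
$$\zeta(z)\le\alpha\zeta(z+v)+\beta\zeta(z+v-1).$$
A jump at phase $\theta$ thus implies jumps at all phases $\theta+nv$, $n\ge0$. Advancing $\theta$ if necessary, we may assume that none of these is $L$ modulo $1$. The vector of jumps at phase $\theta$ is then dominated by $B_n(\theta)$ applied to the vector at phase $\theta+nv$. So the total jump at phase $\theta+nv$ is bounded below, uniformly in $n$. This is impossible for a bounded monotone function. $\square$

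### 4.3 Resonant fronts

The relation $L=m+kv$ does occur. For instance, the zero-gap curve passes through a shrinking point of every tongue, with $L=1$. We must show that a line $a=\text{const}$ cannot follow such a resonance on a large set.

Call $v$ *Diophantine* if $\inf_{n\ge1}n^2\operatorname{dist}(nv,\mathbb Z)>0$. Almost every number is Diophantine. Let $E_{m,k}$ be the set of couplings $\varepsilon$ such that:

1. $v(\varepsilon)$ is Diophantine, and $\varepsilon\le v(\varepsilon)$;
2. $v$ has a finite derivative at $\varepsilon$;
3. there is a front at $\varepsilon$ of length $m+kv(\varepsilon)$ whose derivative is not almost everywhere zero.

**Lemma 4.** *Each set $E_{m,k}$ is countable.*

*Proof.* Let $\varepsilon_0$ be a non-isolated point of $E_{m,k}$, with velocity $v$ and front $h$. We shall show that there are only finitely many such points.

*Step 1: a path expansion.* Give the space-time site $s=(i,t)$ the position $z(s)=i-vt$ and the weight
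$$\omega(s)=\alpha^{i-t}\beta^{-i}.$$
Call $s$ *interior* if $0<z(s)<L$, and *exterior* otherwise. For exterior sites, put $\operatorname{sgn}s=-1$ if $z(s)\le0$ and $\operatorname{sgn}s=1$ if $z(s)\ge L$. The only sites at positions $0$ and $L$ are
$$O=(0,0),\qquad O'=(m,-k).$$
A *path* moves from $(i,t)$ to $(i,t+1)$ or $(i+1,t+1)$. Let $N(s,X)$ count the paths of positive length from $s$ to $X$ whose intermediate sites are all interior.

By Lemma 3, $h$ is continuous. Hence $h=H$ on $[0,L]$, and $h(z(s))=\operatorname{sgn}s$ at exterior sites. The quantity $\omega(s)h(z(s))$ at an interior site, or at $O$ or $O'$, is therefore the sum of its values at the two predecessors. Unwind this relation from $O'$ and from $O$, back to a time $-n<-|k|$. For any number $\kappa$, writing $b(s)=N(s,O')-\kappa N(s,O)$, we find
$$\omega(O')+\kappa=\sum_{\substack{s\ \text{exterior}\\ t\ge-n}}\operatorname{sgn}s\;b(s)\,\omega(s)+\sum_{\substack{s\ \text{interior}\\ t=-n}}h(z(s))\,b(s)\,\omega(s). \tag{13}$$
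Only sites with $-1\le z(s)\le L+1$ contribute.

*Step 2: choice of $\kappa$.* Let $\omega_0$ denote the weights at $\varepsilon_0$, and put $t_0=-|k|-1$. For $X=O,O'$, define a linear functional on vectors indexed by the interior sites at time $t_0$:
$$\ell_X(W)=\sum_iW(i)\,\omega_0(i,t_0)\,N((i,t_0),X).$$
For $s$ at a time $t<t_0$, we have $\omega_0(s)N(s,X)=\ell_X(W_s)$. Here $W_s$ is the image under $B_{t_0-t-1}(-t_0v)$ of the bounded non-negative vector produced by the first step from $s$.

Let $e=e(-t_0v)$. Both $\ell_O(e)$ and $\ell_{O'}(e)$ are positive, as we see by following the windows $[0,1)$ and $(L-1,L]$ backwards. Choose
$$\kappa=\ell_{O'}(e)/\ell_O(e)>0 .$$
By (10) and the boundedness of the $B_n$, we obtain $|b(s)\omega_0(s)|\le C\rho^{|t|}$.

*Step 3: an analytic function.* Keep $v$, $\kappa$ and the numbers $b(s)$ fixed, and let $\varepsilon$ vary in $\mathbb C$. Define
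$$\Psi(\varepsilon)=\omega(O')+\kappa-\sum_{s\ \text{exterior}}\operatorname{sgn}s\;b(s)\,\omega(s).$$
We have $|\omega(s)|=|\alpha/\beta|^{z(s)}R(\varepsilon)^{-t}$, where $R=|\alpha|^{1-v}|\beta|^v$. So the series converges locally uniformly, at a geometric rate, on $\Omega\setminus\{0,1\}$, where
$$\Omega=\{\varepsilon:\rho R(\varepsilon)<R(\varepsilon_0)\}.$$
The function $R$ increases on $[0,v]$, and $\varepsilon_0\le v$. Hence the open set $\Omega$ contains $[0,\varepsilon_0]$.

Let $\varepsilon_j\to\varepsilon_0$ be other points of $E_{m,k}$, with velocities $v_j$. By condition 2, $|v_j-v|=O(|\varepsilon_j-\varepsilon_0|)$. The type of a site depends only on the signs of $i-vt$ and $i-m-v(t+k)$. By the Diophantine condition, these signs agree for $v$ and $v_j$ when $|t|\le n_j$, where
$$n_j\ge\text{const}\cdot|\varepsilon_j-\varepsilon_0|^{-1/3}.$$
So (13) holds for the front at $\varepsilon_j$, with $n=n_j$ and the same $b(s)$. The interior sum in (13) and the tail of $\Psi$ are both exponentially small in $n_j$. Thus $\Psi(\varepsilon_j)$ tends to zero faster than any power of $|\varepsilon_j-\varepsilon_0|$. It follows that $\Psi$ vanishes identically near $\varepsilon_0$, and by continuation in a punctured neighbourhood of $0$.

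*Step 4: the limit $\varepsilon\to0$.* Here $\beta\to0$ and $\alpha\to1/a$. Paths never decrease $i$, so each term of $\beta^{\max(m,0)}\Psi$ is holomorphic at $0$. By the maximum principle we may evaluate the sum there term by term.

The only exterior site with $i=m$ that has a path to $O'$ is $(m,-k-1)$. The only one with $i=0$ that has a path to $O$ is $(0,-l)$, where $l=\lceil L/v\rceil$. Both have sign $+1$ and a single such path. The value at $\varepsilon=0$ is therefore
$$\begin{cases}a^{-m-k}(1-1/a)&\text{if } m>0,\\ \kappa\,(1+a^{-l})&\text{if } m<0,\\ a^{-k}(1-1/a)+\kappa\,(1+a^{-k})&\text{if } m=0.\end{cases}$$
This must vanish. So $m=0$, whence $k\ge2$ because $L\geq1$, and
$$\kappa=\frac{1-a}{a(1+a^k)}. \tag{14}$$

*Step 5: the case $m=0$.* Suppose first that $L=kv<2$. At some time before $t_0$ there is exactly one interior site. For all earlier $s$, the vector $W_s$ is a multiple of $e$, so $b(s)=0$. Then $\Psi$ is a rational function, and we can evaluate it at $\varepsilon=1$, where $\alpha=0$ and $\beta=1/a$. Every weight that occurs contains a positive power of $\alpha$, except that of the site $(-1,-1)$. This site has sign $-1$, weight $\beta$ and $b=-\kappa$. Hence $\Psi(1)=\kappa(1-1/a)\ne0$, a contradiction.

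Since $v$ is irrational, we are left with $kv>2$. In appendix B we show that, in this range, $\kappa$ takes any given value at only finitely many velocities. Each of these occurs at a single coupling. So (14) leaves finitely many possibilities for $\varepsilon_0$. $\square$

## 5. Structure of parameter space

We can now state the main result.

**Theorem 3.** *For every $a\in(0,1)$, the velocity of the lattice (1) is a complete Devil's staircase. Each irrational value is taken at exactly one coupling, and these couplings form a set of Lebesgue measure zero. In particular,*
$$\sum_{0<p/q<1}|I_{p/q}|=a .$$

*Proof.* Uniqueness was established in section 4.1. A monotone function has a finite derivative almost everywhere. So it suffices to show that the set $E$ of couplings at which $v$ is irrational and has a finite derivative is null. By Lemma 2, $v'>0$ on $E$.

Let $Z\subset(0,1)$ be the null Borel set of irrationals that are not Diophantine. Since $v$ is continuous and monotone,
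$$\int_{v^{-1}(Z)}v'\,d\varepsilon\le|Z|=0 .$$
Hence $E\cap v^{-1}(Z)$ is null.

At any other point of $E$, Lemma 2 shows that the derivative of the front is not almost everywhere zero. By Lemma 3 and the symmetry (3), either $\varepsilon$ or $1-\varepsilon$ lies in some $E_{m,k}$. By Lemma 4, there are only countably many such points.

Thus the rational plateaus have total length $1$. Those of velocity $0$ and $1$ account for $2\varepsilon_c=1-a$. $\square$

Theorems 2 and 3 together describe the whole parameter square. The tongues fill it up to a null set, and they do so on every horizontal line. The tongue of velocity $p/q$ is an infinite chain, pinched exactly at the points (7), which accumulate at $a=1$. The fronts constructed at these points have lengths $n/q$, $n\ge q$, in agreement with the $q$ sub-tongues per layer reported in [2]. If $a$ is transcendental, every rational velocity in $[0,1]$ is locked on an interval of positive length.

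## 6. Generalizations and conclusions

For the lattice (1), locking occurs with probability one however many sites the interface contains. This remains true arbitrarily close to the continuum limit $a=1$, where the local map approaches the identity on $[-1,1]$.

The proofs use piecewise linearity in an essential way, and we make no claim for smooth local maps. The analogy with circle diffeomorphisms [13] suggests that irrational velocities should then occupy a set of positive measure. For piecewise linear maps with diffusive coupling, sections 4.1 and 4.2 appear adaptable, but the continuation argument of section 4.3 relies on the form of the one-way coupling.

Two questions remain open for (1) itself. We have shown that every step state stays within a bounded distance of a front, but not that its shape converges. We also do not know the Hausdorff dimension of the set of unlocked couplings above the zero-gap curve.

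## Appendix A

Here we prove Lemma 1. We assume $a\le a^*<1$ and $\varepsilon_c<\varepsilon<1-\varepsilon_c$, so that $|\alpha-\beta|<1<\alpha+\beta$.

*An a priori bound.* Let $0<v<1$. Let $h$ be non-decreasing and equal to $\pm1$ for $\pm z>M$. Suppose that it satisfies (2) for $|z|<M$, and that $h(-1)\le0\le h(1)$. We show that there is a constant $W$, depending only on $a^*$, such that $h=\pm1$ for $\pm z\ge W$ whenever $M>W+1$. By symmetry we may assume $v\ge\varepsilon$.

Choose $\ell\ge20$ with $1-2/\ell^2>a^*$, and let $\chi(z)=(\max(\ell^2-z^2,0))^2$. Then
$$(1-\varepsilon)\chi(z-\varepsilon)+\varepsilon\chi(z+1-\varepsilon)\ge(1-2/\ell^2)\chi(z). \tag{A.1}$$
Indeed, the shifts have mean zero and variance at most $1/4$. For $|z|\ge\ell/\sqrt3+1$, the inequality follows from convexity. Elsewhere it follows from $\chi''\ge-4\ell^2$ and $\chi(z)\ge\ell^4/4$.

Suppose that $h(2\ell+2)<1$. On $[2,2\ell+2]$ we then have $h=H$, and by monotonicity
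$$a\,h(z)\ge(1-\varepsilon)h(z+\varepsilon)+\varepsilon h(z+\varepsilon-1).$$
Multiply by $\chi(z-\ell-2)$ and integrate. Since $h\ge0$ on $[1,\infty)$, (A.1) forces $h=0$ on $(2,2\ell+2)$. But for $2<z<M$, $h(z)=0$ implies $h(z+v)=0$. The zeros would thus extend beyond $M$, which is absurd. Hence $h(2\ell+2)=1$.

Put $c=-h(-2)\ge0$ and $h^+=\max(h,0)$. For $-1\le z<M$, equation (2) gives
$$h^+(z+v)\le\big(h^+(z)+c\big)/\varepsilon_c .$$
Here $v>\varepsilon_c\ge(1-a^*)/2$. So boundedly many steps lead from $h^+(-1)=0$ to a point where $h=1$, and $c$ has a positive lower bound depending only on $a^*$. Finally, $h(z)\le S(h(z+1)/a)$ shows that $h$ reaches $-1$ a bounded distance to the left of $-2$.

This proves the bound. After a translation it applies to any front, which gives the uniform bound on $L$.

*Existence.* Fix $M>W+1$. The non-decreasing functions equal to $\pm1$ for $\pm z>M$ form a compact convex subset of $L^1[-M,M]$. On its product with $[0,1]$, consider the continuous map that replaces $h$ by $S(H)$ on $(-M,M)$, and replaces $v$ by the point of $[0,1]$ nearest to $v-\int_{-1}^1h$. Schauder's theorem gives a fixed point. Its right-continuous version satisfies (2) on $[-M,M)$.

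If $v=0$, then $\int_{-1}^1h\ge0$. But the only solution of $y=S(\alpha y-\beta)$ is $y=-1$, so induction from the left gives $h=-1$ on $[-M,M)$, a contradiction. The case $v=1$ is excluded in the same way, using $y=S(\alpha+\beta y)$. So $0<v<1$ and $\int_{-1}^1h=0$, whence $h(-1)\le0\le h(1)$. The a priori bound now shows that (2) holds on the whole line.

*Proof of (4).* For $0<z<L$, both $h(z)$ and $a\,h(z)$ lie between $h(z+v-1)$ and $h(z+v)$. So $\Delta(z)\ge(1-a)|h(z)|$. If $\Delta(z_j)\to0$, then $h(z_j)\to0$, and passing to a subsequence we see that $h$ vanishes on an open interval of length $1$. For $z$ just below the right end of the zero set of $h$, we have $h(z)=h(z+v-1)=0$. Then (2) gives $h(z+v)=0$, a contradiction. $\square$

## Appendix B

Here we complete the proof of Lemma 4, using a total positivity argument for $2\times2$ minors (cf. [18]). We have $m=0$ and $t_0=-k-1$. Let $v<\tilde v$ be the velocities of two points of $E_{0,k}$, with $kv>2$, and suppose that
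$$\lfloor jv\rfloor=\lfloor j\tilde v\rfloor\qquad\text{for }1\le j\le k+1. \tag{B.1}$$
We show that $\kappa>\tilde\kappa$. This suffices, since the integers in (B.1) can take only finitely many values.

The interior sites at time $t$ form the interval $Q_t=\{i:vt<i<v(t+k)\}$, which has at least two elements. For $t\le t_0$, multiply the vectors $e(-tv)$ by the weights $\omega_0$ and by suitable positive scalars. This gives vectors $w_t$, positive on $Q_t$ and zero elsewhere, such that
$$w_{t+1}(i)=\mathbf 1_{Q_{t+1}}(i)\,\big(w_t(i)+w_t(i-1)\big),\qquad t<t_0 .$$
Define $\tilde Q_t$ and $\tilde w_t$ likewise. For $t\le t_0$, neither end of $\tilde Q_t$ lies to the right of the corresponding end of $Q_t$. For very negative $t$, all of $\tilde Q_t$ lies to the left of $Q_t$. Put
$$M_t(i,j)=\tilde w_t(i)w_t(j)-\tilde w_t(j)w_t(i),\qquad l_t=\min\tilde Q_t,\qquad u_t=\max Q_t .$$

We claim that $M_t(i,j)\ge0$ for $i\le j$, and that $M_t(l_t,u_t)>0$, for all $t\le t_0$. This is clear for very negative $t$. For $i<j$, the ordering of the intervals gives $\mathbf 1_{\tilde Q}(j)\mathbf 1_Q(i)\le\mathbf 1_{\tilde Q}(i)\mathbf 1_Q(j)$. Hence
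$$M_{t+1}(i,j)\ge\mathbf 1_{\tilde Q_{t+1}}(i)\,\mathbf 1_{Q_{t+1}}(j)\sum_{c,d\in\{0,1\}}M_t(i-c,\,j-d).$$
All terms on the right are non-negative by induction. Also $l_{t+1}<u_{t+1}$, and each of $l_t$ and $u_t$ increases by $0$ or $1$ per step. So the sum for $(l_{t+1},u_{t+1})$ contains $M_t(l_t,u_t)$. The claim follows.

By (B.1), the two velocities give the same interior sites for $t_0\le t\le0$, and hence the same counts $N_i=N((i,t_0),O)$. The only interior predecessor of $O'$ is $(u,t_0)$, where $u=u_{t_0}=-1$. Summing over $i\in Q_{t_0}$, we have
$$\kappa=\frac{w_{t_0}(u)}{\sum_iN_iw_{t_0}(i)},\qquad \tilde\kappa=\frac{\tilde w_{t_0}(u)}{\sum_iN_i\tilde w_{t_0}(i)} .$$
So $\kappa-\tilde\kappa$ has the sign of $\sum_iN_iM_{t_0}(i,u)$. No term of this sum is negative. The term $i=l_{t_0}$ is positive, because the path in the window $[0,1)$ leads from that site to $O$. Thus $\kappa>\tilde\kappa$. $\square$
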